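\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Anosov flows on $2$-fold branched covers]
{Anosov flows on $2$-fold branched covers of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed, connected, oriented $3$-manifold has hyperbolic $2$-fold covers, branched over knots, that carry contact Anosov flows. It also has hyperbolic $2$-fold branched covers that fiber over the circle with orientable invariant foliations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Goodman \cite{Goodman} gave the first Anosov flows on closed hyperbolic $3$-manifolds, by Dehn surgery along periodic orbits. Potrie \cite{Potrie} asked whether every closed hyperbolic $3$-manifold has a finite cover with an Anosov flow; see also \cite{BST}. Recently B\'eguin, Bonatti, Ma and Yu \cite{BBMY} constructed Anosov flows on many fibered hyperbolic $3$-manifolds, and Pinsky and Salmoiraghi \cite{PS} obtained new examples from bicontact structures.

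Questions about finite covers have counterparts for branched covers. There the base may be any $3$-manifold, and one can ask for the degree to be $2$. For fibering over the circle the answer is classical.

\begin{thm}[Sakuma \cite{Sakuma}, Brooks \cite{Brooks}]
\label{thm:SB}
Every closed, connected, oriented $3$-manifold has a $2$-fold branched cover which is hyperbolic and fibers over $S^1$.
\end{thm}

Montesinos \cite{Mon87} proved Theorem \ref{thm:SB} by doubling an open book. Hirose, Kalfagianni and Kin \cite{HKK} made the volume of the cover arbitrarily large, by long Dehn surgeries on many curves that are inverted by the covering involution.

We answer the branched form of Potrie's question. A flow is \emph{contact Anosov} if it is Anosov and is the Reeb flow of a contact form.

\begin{thm}
\label{thm:main}
Let $M$ be a closed, connected, oriented $3$-manifold. There is a family $\{N_\ell\}_{\ell\in\NN}$ of closed hyperbolic $3$-manifolds such that
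\begin{itemize}
\item[(a)] $N_\ell$ is a $2$-fold cover of $M$ branched over a knot,
\item[(b)] $N_\ell$ carries a contact Anosov flow,
\item[(c)] the covering involution is a homeomorphism that sends orbits of this flow to orbits, reversing their directions, and
\item[(d)] $\vol(N_\ell)\to\infty$ as $\ell\to\infty$.
\end{itemize}
\end{thm}

The degree is optimal, since many manifolds, $S^3$ for instance, have no Anosov flow.

The proof also answers the branched form of a second question, recorded in the problem list \cite{K3}: does every hyperbolic $3$-manifold of finite volume have a finite cover that fibers over $S^1$ with a monodromy whose invariant foliations are orientable? The difficulty is that a singularity with an odd number of prongs survives in every unbranched cover of the fiber.

\begin{thm}
\label{thm:fibered}
Let $M$ be a closed, connected, oriented $3$-manifold. For infinitely many $g\ge2$ there is a pseudo-Anosov homeomorphism of the closed surface of genus $g$, with orientable invariant foliations, whose mapping torus is a $2$-fold cover of $M$ branched over a link.
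\end{thm}

Orientable invariant foliations define eigenvectors in cohomology. Thus we have the following.

\begin{cor}
Every closed, connected, oriented $3$-manifold has a fibered hyperbolic $2$-fold branched cover for which the stretch factor of the monodromy equals its spectral radius on the first homology of the fiber.
\end{cor}

Branching is essential to our method, and we do not settle either question for unbranched covers.

Here is an outline. We first write $M$ as the quotient of an Anosov flow by an involution that reverses the orbits. For this we do surgery on orbits which are isotopic into pages of an open book; surgery on orbits parallel to fibers was used in \cite{BBMY}. By Montesinos' trick \cite{Mon75}, further surgeries on orbits that meet the fixed set do not change $M$. The main step is Theorem \ref{thm:section}, which finds a Birkhoff section bounded only by orbits of this kind. Different fillings of these orbits give Theorems \ref{thm:main} and \ref{thm:fibered}. The use of positive surgeries to make a flow $\R$-covered is due to Bonatti--Iakovoglou \cite{BI} and Asaoka \cite{Asaoka}.

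The two theorems use different fillings, which leaves the following open.

\begin{ques}
Can the manifolds $N_\ell$ in Theorem \ref{thm:main} be chosen to fiber over $S^1$, if the branch set is allowed to be a link?
\end{ques}

\section{Fried's theorem and symmetric orbits}
\label{sec:fried}

In this section $V$ is a closed, connected, oriented $3$-manifold. The vector field $X$ generates a smooth transitive Anosov flow $\phi_t$ on $V$ whose stable and unstable line bundles $E^s,E^u$ are orientable.

\subsection{Surgery on periodic orbits}

Let $L$ be a finite union of periodic orbits. We denote by $V_L$ the compact manifold obtained by replacing each orbit $\gamma\subset L$ by its torus $T_\gamma$ of normal directions. The flow extends smoothly to $V_L$. On $T_\gamma$ it has four closed orbits, which are parallel as oriented curves, and every other orbit is asymptotic to them. Two of the four come from the weak stable leaf of $\gamma$. Let $\lambda_\gamma\in H_1(T_\gamma)$ be the class of these closed orbits, and let $\mu_\gamma$ be the meridian that links $\gamma$ positively.

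For $n_\gamma\in\Z$, the torus $T_\gamma$ has a fibration by circles of slope $\mu_\gamma+n_\gamma\lambda_\gamma$ transverse to $X$. Collapsing each circle to a point is called \emph{Fried surgery}. The resulting manifold is the Dehn filling of $V_L$ along these slopes, and the flow descends to it after a time change.

We call a class $\varphi\in H^1(V_L;\Z)$ \emph{positive} if it is represented by a closed $1$-form $\eta$ with $\eta(X)>0$ everywhere. Such a form defines a fibration of $V_L$ over $S^1$ with connected fibers transverse to the flow, and $\varphi(\lambda_\gamma)>0$ for every $\gamma\subset L$. We use the following known results.

\begin{thm}
\label{thm:known}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] {\rm (Fried \cite{Fried}, Shannon \cite{Shannon})} Fried surgery gives a transitive topological Anosov flow. Away from the surgered orbits its weak foliations are those of $\phi_t$. It is orbit equivalent to a smooth Anosov flow, and its orbit equivalence class depends only on the slopes.

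\item[(b)] {\rm (Fried \cite{Fried})} Let $\varphi$ be positive. Collapse each boundary circle of a fiber to a point. The first return map induces a pseudo-Anosov homeomorphism of the resulting closed surface (Anosov if the surface is a torus). Its invariant foliations are the traces of the weak foliations. They are regular away from the collapsed circles, and a circle on $T_\gamma$ gives a point with
\begin{equation}
\label{eq:prongs}
\frac{2\,\varphi(\lambda_\gamma)}{\gcd(\varphi(\lambda_\gamma),\varphi(\mu_\gamma))}
\end{equation}
prongs.

\item[(c)] {\rm (Asaoka--Bonatti--Marty \cite{ABM}, Marty \cite{Marty})} Let $\varphi$ be positive. Suppose that the numbers $\varphi(\mu_\gamma+n_\gamma\lambda_\gamma)$, $\gamma\subset L$, are nonnegative and not all zero. Then the flow in {\rm (a)} is orbit equivalent to a contact Anosov flow.
\end{itemize}
\end{thm}

Let us explain how (c) appears in the references. A fiber gives a Birkhoff section of the surgered flow, and the numbers in (c) are its boundary multiplicities, up to a common positive factor. So the hypothesis says that this Birkhoff section is positive. By \cite{ABM}, an Anosov flow with a positive Birkhoff section is $\R$-covered and skewed. By \cite{Marty}, such a flow is orbit equivalent to a contact Anosov flow.

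\subsection{Reversing involutions}

A \emph{reversing involution} is a smooth orientation-preserving involution $u$ of $V$ such that $u_*X=-X$ and the fixed set $C$ is nonempty. Then $C$ is a link. At a point of $C$ the derivative $du$ exchanges $E^s$ and $E^u$. Hence $C$ is tangent to $v+du(v)$ for $0\ne v\in E^s$, and so $C$ is transverse to both weak foliations.

A periodic orbit is \emph{symmetric} if it meets $C$. Suppose that $p$ and $\phi_T(p)$ lie in $C$, where $T\neq0$. Then $\phi_T(p)=u\phi_T(p)=\phi_{-T}(p)$. Thus an orbit that meets $C$ at two different times is a symmetric periodic orbit.

We fix a finite $u$-invariant union $\Lambda$ of periodic orbits, none of which is preserved by $u$. In particular $\Lambda\cap C=\emptyset$. We also fix a $u$-invariant choice of slopes $\mu_\gamma+n_\gamma\lambda_\gamma$ for $\gamma\subset\Lambda$. Let $N$ be the result of Fried surgery, done with circle fibrations that are exchanged by $u$. We identify $V\setminus\Lambda$ with an open subset of $N$. The involution $u$ extends to $N$, with fixed set $C$. The next lemma is Montesinos' trick \cite{Mon75} in this setting.

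\begin{lem}
\label{lem:trick}
Let $N'$ be obtained from $N$ by Dehn surgery, with any slopes, on a finite union $\Gamma$ of symmetric orbits.
\begin{itemize}
\item[(a)] The manifold $N'$ is a $2$-fold cover of $N/u$ branched over a link.
\item[(b)] Suppose that the slopes are $\mu_\gamma+n_\gamma\lambda_\gamma$ with all $n_\gamma$ even. Then this link has as many components as $C$. Moreover, the Fried surgery can be done so that the covering involution sends orbits to orbits, reversing their directions.
\end{itemize}
\end{lem}

\begin{proof}
The involution $u$ reflects each $\gamma\subset\Gamma$. It acts on $T_\gamma$ with four fixed points, and by $-1$ on homology. Such an involution extends over the solid torus of any Dehn filling, and the quotient of the solid torus is a ball. So the quotient of $N'$ is obtained from $N/u$ by replacing balls with balls. This proves (a).

The two fixed arcs in a solid torus join the four fixed points in pairs that differ by half of the meridian. This pairing depends only on the slope modulo $2$, which gives the first statement of (b).

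Let $\omega$ be a closed $1$-form on $T_\gamma$ with $\omega(X)>0$ that defines a circle fibration for the Fried surgery. The form $(\omega-u^*\omega)/2$ is cohomologous to $\omega$ and is positive on $X$. The fibration that it defines is $u$-invariant. If we collapse this fibration, then $u$ descends to an involution with the required property.
\end{proof}

Fried \cite{Fried} proved that every transitive Anosov flow in dimension $3$ has a Birkhoff section. We show that for the flow on $N$ all the boundary orbits can be taken to be symmetric.

\begin{thm}
\label{thm:section}
There are a finite union $\Gamma$ of symmetric orbits and a class $\varphi\in H^1(N\setminus\Gamma;\Z)$ whose restriction to $V_{\Lambda\cup\Gamma}$ is positive. The number of orbits in $\Gamma$ can be made arbitrarily large.
\end{thm}

As in Fried's proof, we cover the manifold by the flow lines through small transverse quadrilaterals. Our quadrilaterals are bounded by forward and backward images of $C$. Finding symmetric orbits at the intersections of such images is classical in reversible dynamics; see \cite{DV}.

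\begin{proof}
By Theorem \ref{thm:known}(a), for a suitable smooth structure on $N$ there is a smooth transitive Anosov flow $\psi_t$ with the same oriented orbits as the surgered flow. The link $C$ is topologically transverse to its weak foliations. Let $\mathcal C\subset V\setminus\Lambda$ be the union of all orbits that meet $C$.
\medskip

\noindent
{\bf Claim 1.}
Let $D\subset N$ be a disk transverse to $\psi_t$, and let $x$ be an interior point of $D$. There is a topological disk $Q\subset D$, with $x$ in its interior, whose boundary consists of four consecutive arcs $e_1,\dots,e_4$ with the following property. There are continuous functions $\tau_i:e_i\to\R$, of sign $(-1)^i$, such that $\psi_{\tau_i(y)}(y)\in C$ for all $y\in e_i$.
\medskip

\noindent
Proof of Claim 1.
Take coordinates $[-3,3]^2$ near $x=(0,0)$ in $D$ such that horizontal segments lie in weak unstable leaves and vertical segments lie in weak stable leaves.

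The points with dense forward orbit form a nonempty union of weak stable leaves. Every weak stable leaf of a transitive Anosov flow is dense, and hence meets $C$. So some $p\in C$ has dense forward orbit. Choose $t_n\to\infty$ such that $p_n=\psi_{t_n}(p)$ lies in $D$ and tends to $(0,1)$. Let $I_n$ be the horizontal segment over $[-2,2]$ through $p_n$.

By flowing for uniformly bounded times, we move $I_n$ to an arc of bounded length in the strong unstable manifold of $p_n$. The image $J_n$ of this arc under $\psi_{-t_n}$ contains $p$, and its length tends to $0$. By transversality, for large $n$ the local weak stable leaf through each $z\in J_n$ meets a short arc of $C$ around $p$ in one point. This point depends continuously on $z$. We slide it along the flow, for a short time, into the strong stable manifold of $z$. Its distance from $z$ tends to $0$ uniformly, and it remains small under the forward flow.

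Now flow these points forward to $D$. We obtain the graph of a continuous function on $[-2,2]$ which is uniformly close to $1$. This graph flows back into $C$, and the time needed is a continuous negative function. In the same way we obtain a graph near height $-1$. By reversing time we obtain graphs near the vertical segments $\{\pm1\}\times[-2,2]$, which flow into $C$ in positive time.

In each of the last two graphs, choose a subarc that joins the first two graphs and has interior disjoint from them. Join the endpoints of these subarcs along the first two graphs. This gives a Jordan curve that winds once around $x$, and we let $Q$ be the disk that it bounds. Claim 1 is proved.
\medskip

The orbit through a corner of $Q$ meets $C$ at two different times, so it is a symmetric periodic orbit. In particular the symmetric orbits are dense, and there are infinitely many of them.

Orient $Q$ so that the orbits cross it positively. To each side $e_i$ attach the singular strip
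$$e_i\times[0,1]\to N,\qquad (y,s)\mapsto\psi_{s\tau_i(y)}(y),$$
oriented so that $e_i$ cancels in the boundary. Let $\Delta$ be the sum of $Q$ and the four strips. Then $\partial\Delta$ consists of paths in $C$ and paths in the orbits of the corners. We set
$$Z(Q)=\Delta-u_*\Delta.$$
Since $u$ fixes $C$ pointwise, $\partial Z(Q)$ is supported on the orbits of the corners. The involution $u$ preserves the orientation of $N$ and reverses the orbits. Hence the orbits cross $-u_*Q$ positively as well. All the strips in $Z(Q)$ lie in $\mathcal C$.

By compactness, there are disks $Q_1,\dots,Q_r$ as in Claim 1 such that every orbit of $N$ meets the interior of one of them. Let $\Gamma$ be any finite union of symmetric orbits that contains the orbits of all their corners. The chain $Z=\sum_i Z(Q_i)$ represents a class in $H_2(N,\Gamma)$. Let $\varphi\in H^1(N\setminus\Gamma;\Z)$ be the dual class, given by intersection with $Z$. Let $\eta$ be a smooth closed $1$-form on $V_{\Lambda\cup\Gamma}$ that represents the restriction of $\varphi$.
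\medskip

\noindent
{\bf Claim 2.}
For every ergodic $\phi_t$-invariant probability measure $m$ on $V_{\Lambda\cup\Gamma}$, we have $\int\eta(X)\,dm>0$.
\medskip

\noindent
Proof of Claim 2.
Suppose first that $m$ is not supported on a closed orbit. Then the boundary tori have measure zero, and so does the set of periodic points. By Poincar\'e recurrence, almost every point of $\phi_{[0,1]}(C)$ lies on an orbit that meets $C$ at two different times. Such an orbit is periodic. It follows that $m(\mathcal C)=0$.

Let $A$ be the set of interior points $y$ such that $\phi_{[0,1]}(y)$ meets the interior of some $Q_i$. The sets $\phi_n(A)$, $n\in\Z$, cover the interior of $V_{\Lambda\cup\Gamma}$. So $m(A)>0$.

Choose a recurrent interior point $y\notin\mathcal C$ for which the ergodic theorem holds for $\eta(X)$ and for the indicator function of $A$. After moving $y$ along its orbit, we may suppose that a small ball around $y$ is disjoint from $Z$. Let $T_n\to\infty$ be times at which $y$ returns to this ball. Close up $\phi_{[0,T_n]}(y)$ by a short arc in the ball, to get a loop $\delta_n$. This loop misses the strips, and it crosses the disks of $Z$ positively. Hence
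\begin{equation}
\label{eq:frequency}
\int\eta(X)\,dm=\lim_{n\to\infty}\frac{\varphi(\delta_n)}{T_n}\ \ge\ m(A)>0.
\end{equation}

Next suppose that $m$ is supported on a closed orbit $\widehat\gamma$, which may lie in a boundary torus. We must show that $\varphi(\widehat\gamma)>0$. Let $\gamma$ be the corresponding periodic orbit of $N$. Let $H$ be a thin compact annulus in the weak stable leaf of $\gamma$, with $\gamma$ as one boundary component. A core of $H$, oriented like $\gamma$, is homotopic to $\widehat\gamma$ in $V_{\Lambda\cup\Gamma}$.

The strips lie in $\psi_{[-T,T]}(C)$ for some $T$. By transversality, $C$ meets the compact part $\psi_{[-T,T]}(H)$ of the leaf in finitely many points. So the intersection of $H$ with the strips lies in finitely many compact orbit segments. Those that are not contained in $\gamma$ are disjoint from $\gamma$. After making $H$ thinner, we may therefore assume that $H\setminus\gamma$ misses the strips and $\Gamma$.

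Pick a point of $\gamma$ that lies on none of the disks $Q_i,u(Q_i)$. Starting very close to this point, follow an orbit in $H\setminus\gamma$ once around $H$. Then close it up by a short arc in $H\setminus\gamma$. We obtain a loop homotopic to the core of $H$. It meets $Z$ only in positive crossings of the disks. There is at least one crossing, because $\gamma$ meets the interior of some $Q_i$. Thus $\varphi(\widehat\gamma)>0$, and Claim 2 is proved.
\medskip

We finish with Schwartzman's averaging argument \cite{Schwartzman}. The closed forms
$$\eta_T=\frac1T\int_0^T\phi_t^*\eta\,dt$$
are cohomologous to $\eta$. Suppose that $\eta_T(X)\le0$ at some point, for arbitrarily large $T$. A limit of the uniform measures on the corresponding orbit segments is an invariant probability measure $m$ with $\int\eta(X)\,dm\le0$. One of its ergodic components contradicts Claim 2. Hence $\eta_T(X)>0$ everywhere when $T$ is large, and $\varphi$ is positive.
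\end{proof}

\section{Winding numbers and open book decompositions}
\label{sec:open}

Here we find a surgery description of $M$ whose curves can be realized as orbits of a geodesic flow.

\subsection{Winding numbers}

Let $F$ be a compact, connected, oriented surface with nonempty boundary, and let $\xi$ be a nowhere vanishing vector field on $F$. The \emph{winding number} $w(c)$ of an oriented simple closed curve $c$ is the number of turns of its tangent vector relative to $\xi$. It is invariant under isotopy. We recall three facts.
\begin{itemize}
\item[(W1)] For a compact subsurface $P\subset F$, the winding numbers of the components of $\partial P$ add up to $\chi(P)$.
\item[(W2)] By changing $\xi$, we can add to $w$ any class in $H^1(F;\Z)$.
\item[(W3)] There is a quadratic refinement $q$ of the intersection form on $H_1(F;\Z/2)$ such that $q(c)\equiv w(c)+1$ for every simple closed curve $c$; see \cite{Johnson}.
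\end{itemize}

\subsection{Surgery on curves in pages}

Let $B(F)$ be obtained from $F\times S^1$ by Dehn filling each boundary torus along the $S^1$ factor. This is the open book with page $F$ and trivial monodromy.

A \emph{presentation} of $M$ consists of a pair $(F,\xi)$ and simple closed curves $c_1,\dots,c_m$ in $F$ with the following two properties. First, $w(c_i)=0$ for all $i$. Second, $M$ is obtained from $B(F)$ by surgery on the curves $c_i\times\{t_i\}$, with coefficients $\pm1$ relative to the pages. Here $t_1,\dots,t_m$ are distinct points of $S^1$ in cyclic order.

Each of these surgeries adds a Dehn twist to the monodromy. In particular we can plumb a Hopf band to a presentation: we add its core to the end of the list, and extend $\xi$ over the band so that the core has winding number zero. This does not change $M$.

\begin{lem}
\label{lem:presentation}
Every closed, connected, oriented $3$-manifold $M$ has a presentation in which $\partial F$ is connected.
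\end{lem}

\begin{proof}
By \cite{Kaplan}, $M$ is obtained by surgery on a link $K_1\cup\dots\cup K_s$ in $S^3$ with even integer coefficients $a_1,\dots,a_s$. By \cite{Lyon}, this link lies on the fiber surface $F$ of a torus link, which we may take to be nontrivial. The surface $F$ is an iterated plumbing of Hopf bands, whose cores form a basis of $H_1(F)$. By (W2), we can choose $\xi$ so that these cores have winding number zero. They give a presentation of $S^3$. We push the $K_i$ to distinct pages that come after the pages of the cores.

Let $f(K_i)\in\Z$ be the framing of $K_i$ given by its page. The Seifert form modulo $2$ and the form $q$ in (W3) are quadratic refinements of the same intersection form. Both take the value $1$ on every core. So they agree, and
\begin{equation}
\label{eq:parity}
f(K_i)+w(K_i)\equiv1\pmod 2.
\end{equation}

We adjust $f(K_i)$ and $w(K_i)$ by a move that is familiar from the stabilization of Legendrian knots on pages; compare \cite{AO}. Take an arc in $F$ from $K_i$ to $\partial F$ that meets $K_i$ only at its initial point. At the end of this arc, form the boundary connected sum of $F$ with a Hopf band of either sign. Add the core $c$ of the band to the presentation, with $w(c)=0$. Then replace $K_i$, within its own page, by its band sum with a copy of $c$ along the arc.

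The new open book is the connected sum of the old one with a Hopf open book of $S^3$. In the latter, $c$ is an unknot with page framing $\pm1$. So the type of the link in $S^3$ is unchanged, and $f(K_i)$ changes by $\pm1$ according to the sign of the band. The old curve, the new curve and $c$ bound a pair of pants. By (W1), $w(K_i)$ changes by $\pm1$ according to the side of $K_i$ from which the arc leaves.

After one move, there are arcs to the boundary from both sides of $K_i$. From then on we can change $(f(K_i),w(K_i))$ by any of the four vectors $(\pm1,\pm1)$. Since $a_i$ is even, \eqref{eq:parity} shows that we can reach $(a_i+1,0)$. We do this for every $i$ and add the curves $K_i$ to the list, with coefficient $-1$ relative to their pages. The result is a presentation of $M$. Finally, we plumb Hopf bands along arcs that join different boundary components until the boundary is connected.
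\end{proof}

Suppose now that $F$ has a hyperbolic metric with connected geodesic boundary. By (W1), a simple closed curve with winding number zero is essential and is not parallel to $\partial F$. So we may take the curves $c_i$ of a presentation to be oriented geodesics in the interior. An \emph{angle function} of $c_i$ is a continuous function $\theta_i:c_i\to\R$ that gives, modulo $2\pi$, the angle from $\xi$ to the tangent vector. It exists because $w(c_i)=0$, and we may add to it any multiple of $2\pi$.

\begin{lem}
\label{lem:angles}
For every sufficiently large $g$, the manifold $M$ has a presentation by geodesics $c_1,\dots,c_m$ on a hyperbolic surface $F$ of genus $g$ with connected geodesic boundary, with angle functions such that
\begin{equation}
\label{eq:order}
0<\theta_j(x)-\theta_i(x)<2\pi(4g-2)\quad\mbox{whenever } i<j \mbox{ and } x\in c_i\cap c_j.
\end{equation}
\end{lem}

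\begin{proof}
Let $(F_0,\xi)$ and $c_1,\dots,c_k$ be given by Lemma \ref{lem:presentation}, and let $g_0\geq1$ be the genus of $F_0$. Fix a hyperbolic metric on $F_0$ with geodesic boundary. Choose angle functions $\theta_1,\dots,\theta_k$ whose ranges are disjoint and occur in increasing order. These ranges lie in a fixed bounded interval. So \eqref{eq:order} holds for $i<j\le k$ once $g$ is large.

Let $F_1$ be the fiber surface of the $(2,2(g-g_0)+1)$-torus knot. The cores of its Hopf bands form a chain $c_{k+1},\dots,c_m$, and they give a presentation of $S^3$. The boundary connected sum $F$ of $F_0$ and $F_1$ therefore carries a presentation of $M\#S^3=M$. Push $F_0$ into the interior of $F$, and extend its metric to a hyperbolic metric on $F$ with geodesic boundary. We keep $\xi$ unchanged on $F_0$.

The geodesics of the chain are disjoint from $F_0$. Consecutive ones meet once, and the others are disjoint. So we can choose their angle functions one after another, in such a way that $\theta_{i+1}-\theta_i\in(0,2\pi]$ at the point $c_i\cap c_{i+1}$. Then \eqref{eq:order} holds in all cases.
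\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first realize $M$ in the setting of Section \ref{sec:fried}.

\begin{thm}
\label{thm:model}
Let $M$ be a closed, connected, oriented $3$-manifold. There is a finite cover $V$ of the unit tangent bundle of a closed oriented hyperbolic surface with the following properties.
\begin{itemize}
\item[(a)] The lift of the geodesic flow to $V$ has a reversing involution $u$ whose fixed set $C$ is connected.
\item[(b)] For some $\Lambda$ and some slopes as in Section \ref{sec:fried}, the surgered manifold $N$ satisfies $N/u\cong M$.
\end{itemize}
\end{thm}

\begin{proof}
Take a presentation as in Lemma \ref{lem:angles}, and set $d=4g-2$. Let $S$ be the double of $F$, and let $\rho$ be the reflection of $S$ in $\partial F$. Set
$$V_0=F\times\R/2\pi d\Z.$$
For $z=(x,\theta)\in V_0$, let $v(z)$ be the unit vector at $x$ that makes angle $\theta$ with $\xi$. The map $v:V_0\to T^1F$ is a covering of degree $d$.

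Let $\nu(x)$ be a continuous determination of the angle from $\xi$ to the inward normal along $\partial F$. By (W1), it changes by $2\pi(1-2g)=-\pi d$ when $x$ goes once around $\partial F$. Thus $2\nu(x)$ is well defined modulo $2\pi d$, and
$$\sigma(x,\theta)=(x,\,2\nu(x)-\theta)$$
is an involution of $\partial V_0$. It covers the reflection in the normal line, which is the map $-d\rho$ over $\partial F$. We define
$$V=(V_0\times\{0,1\})/_{(z,0)\sim(\sigma(z),1),\ z\in\partial V_0},\qquad u(z,i)=(z,1-i).$$
The formulas $(z,0)\mapsto v(z)$ and $(z,1)\mapsto-d\rho(v(z))$ give a covering $V\to T^1S$ of degree $d$. We lift the smooth structure, the geodesic vector field $X$ and the Liouville form $\alpha$ to $V$. The lifted flow is Anosov, with orientable line bundles. It preserves the volume form $\alpha\wedge d\alpha$, so it is ergodic for this volume and transitive.
\medskip

\noindent
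{\bf Claim 1.}
The map $u$ is a reversing involution with connected fixed set, and $V/u\cong B(F)$.
\medskip

\noindent
Proof of Claim 1.
The map $u$ covers $-d\rho$. Hence it is smooth, $u_*X=-X$ and $u^*\alpha=-\alpha$. In particular it preserves $\alpha\wedge d\alpha$. Its fixed set is
$$C=\{(x,\theta)\in\partial V_0\mid\theta\equiv\nu(x)\pmod{\pi d}\}.$$
There are two points of $C$ over each point of $\partial F$. They are exchanged as we go around $\partial F$, since $\nu$ changes by $-\pi d$. So $C$ is connected.

The quotient $V/u$ is obtained from $V_0$ by identifying $z$ with $\sigma(z)$ on the boundary. A collar of $\partial V_0$ is an annulus bundle over $\partial F$. The identification folds one boundary circle of each annulus onto an arc, and so turns the annulus into a disk. Thus the collar becomes a solid torus whose meridian is the circle factor of $V_0$. This proves Claim 1.
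\medskip

The graph $\widehat c_i=\{(x,\theta_i(x))\mid x\in c_i\}$ is a periodic orbit in the interior of $V_0=V_0\times\{0\}$. By \eqref{eq:order}, these orbits are pairwise disjoint. Choose numbers $0<t_1<\dots<t_m<2\pi d$.
\medskip

\noindent
{\bf Claim 2.}
The link $\bigcup_i\widehat c_i$, framed by the weak stable leaves, is isotopic in $V_0$ to the link $\bigcup_i c_i\times\{t_i\}$, framed by the pages.
\medskip

\noindent
Proof of Claim 2.
For $s\in[0,1]$, the functions $(1-s)\theta_i+st_i$ still satisfy \eqref{eq:order}. So their graphs are pairwise disjoint in $V_0$, and they give an isotopy between the two links. The vector field $\partial/\partial\theta$ frames the link throughout the isotopy. It is transverse to the weak stable foliation of the geodesic flow, and it is transverse to the pages. So it defines the stable framing at $s=0$ and the page framing at $s=1$. This proves Claim 2.
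\medskip

Let $\Lambda=\bigcup_i(\widehat c_i\cup u(\widehat c_i))$. By Claim 2, the surgery slope of $c_i\times\{t_i\}$ in the presentation corresponds to a slope $\mu\pm\lambda$ on $\widehat c_i$. We use this slope on $\widehat c_i$, and its image on $u(\widehat c_i)$. By Claim 1, $N/u$ is obtained from $B(F)$ by the surgeries of the presentation. Hence $N/u\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$, $u$, $\Lambda$ and $N$ be given by Theorem \ref{thm:model}, and fix $\ell\in\NN$. By Theorem \ref{thm:section}, there are a union $\Gamma$ of more than $\ell$ symmetric orbits and a class $\varphi\in H^1(N\setminus\Gamma;\Z)$ that is positive on $V_{\Lambda\cup\Gamma}$.

Since $\varphi$ is defined on $N\setminus\Gamma$, it vanishes on the surgery slopes of $\Lambda$. So these are the boundary slopes of the fibers, and the fibration extends over $N\setminus\Gamma$. By Theorem \ref{thm:known}(b), its monodromy is obtained from a pseudo-Anosov or Anosov map by removing a nonempty finite invariant set. Thurston's theorem \cite{Thurston98} shows that $N\setminus\Gamma$ is hyperbolic. It has more than $\ell$ cusps. By \cite{Adams}, each cusp contributes at least the volume $1.0149\dots$ of a regular ideal tetrahedron. Thus $\vol(N\setminus\Gamma)>\ell$.

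Let $n$ be a large even integer. Let $N_\ell$ be the result of Fried surgery on $\Lambda\cup\Gamma\subset V$, with the given slopes on $\Lambda$ and the slopes $\mu_\gamma+n\lambda_\gamma$ on $\Gamma$. By the hyperbolic Dehn surgery theorem \cite{ThurstonNotes}, this manifold is hyperbolic for large $n$, and its volume tends to $\vol(N\setminus\Gamma)$ as $n\to\infty$. So we may assume that $\vol(N_\ell)>\ell$, which gives (d).

For $\gamma\subset\Gamma$ we have $\varphi(\lambda_\gamma)>0$. Hence, for large $n$,
$$\varphi(\mu_\gamma+n\lambda_\gamma)>0\quad\mbox{for all }\gamma\subset\Gamma.$$
The corresponding numbers for $\Lambda$ are zero. By Theorem \ref{thm:known}(c), the flow on $N_\ell$ is orbit equivalent to a contact Anosov flow. We use this orbit equivalence to transport the contact Anosov flow to $N_\ell$, and we obtain (b).

Finally, $C$ is connected and $n$ is even. So (a) and (c) follow from Lemma \ref{lem:trick}.
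\end{proof}

\section{Fibered covers with orientable foliations}
\label{sec:fibered}

Lemma \ref{lem:trick}(a) allows arbitrary slopes on $\Gamma$. We now use the boundary slopes of the fibers. Some care is needed, since the closed fiber could be a torus.

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Let $V$, $u$, $\Lambda$ and $N$ be given by Theorem \ref{thm:model}. Let $\Gamma$, $Z$ and $\varphi$ be as in the proof of Theorem \ref{thm:section}. Take one more disk $Q'$ as in Claim 1 of that proof, contained in $V\setminus(\Lambda\cup\Gamma)$. The orbits of its corners form a link $\Gamma'$ disjoint from $\Gamma$. The chain $Z'=Z(Q')$ lies in $V\setminus\Lambda$. Write
$$[\partial Z']=\sum_{\gamma\subset\Gamma'}b_\gamma[\gamma]\in H_1(\Gamma').$$

\noindent
{\bf Claim 1.}
There is an orbit $\gamma_0\subset\Gamma'$ with $b_{\gamma_0}\neq0$.
\medskip

\noindent
Proof of Claim 1.
Otherwise, we can add to $Z'$ a chain supported in $\Gamma'$ to obtain a $2$-cycle in $V$. Let $\eta'$ be a closed $1$-form on $V$ dual to this cycle. The volume $\alpha\wedge d\alpha$ is ergodic, and the points that flow into the interior of $Q'$ within time $1$ form a set of positive volume. So the argument for \eqref{eq:frequency} gives
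$$\int_V\eta'(X)\,\alpha\wedge d\alpha>0.$$
On the other hand, $X$ is the Reeb field of $\alpha$. Hence $\eta'(X)\,\alpha\wedge d\alpha=\eta'\wedge d\alpha$, and this form is exact. This contradiction proves Claim 1.
\medskip

For $k\ge1$, let $\varphi_k\in H^1(N\setminus(\Gamma\cup\Gamma');\Z)$ be dual to $kZ+Z'$. The proof of Theorem \ref{thm:section} applies to the list of disks that consists of $Q'$ and $k$ copies of each $Q_i$. So $\varphi_k$ is positive on $V_{\Lambda\cup\Gamma\cup\Gamma'}$.

Fill every boundary torus along the slope on which $\varphi_k$ vanishes, and call the result $W_k$. On the tori of $\Lambda$ these are the slopes that give $N$. Thus $W_k$ is obtained from $N$ by surgery on symmetric orbits. By Lemma \ref{lem:trick}(a), it is a $2$-fold cover of $M$ branched over a link.

The fibration extends over $W_k$, and its monodromy is described by Theorem \ref{thm:known}(b). The weak foliations on $V$ are transversely orientable. So the invariant foliations of the monodromy are transversely orientable, and hence orientable.

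It remains to estimate the genus. The orbit $\gamma_0$ is disjoint from $\Gamma$, so $\varphi(\mu_{\gamma_0})=0$ and $\varphi(\lambda_{\gamma_0})=\varphi(\gamma_0)>0$. Therefore
$$|\varphi_k(\mu_{\gamma_0})|=|b_{\gamma_0}|\ne0\qquad\mbox{and}\qquad\varphi_k(\lambda_{\gamma_0})\to\infty\ \mbox{ as }k\to\infty.$$
By \eqref{eq:prongs}, the monodromy has a singular point whose number of prongs tends to infinity. Also by \eqref{eq:prongs}, no point has only one prong. The Euler--Poincar\'e formula now shows that the genus of the fiber of $W_k$ tends to infinity. In particular, for large $k$ the genus is at least $2$ and the monodromy is pseudo-Anosov, so $W_k$ is hyperbolic by \cite{Thurston98}.
\end{proof}

\end{document}
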